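# Exact Relaxation Rates and Avalanche Thresholds of Noninteracting Chains with a Boundary Lindblad Bath

Claude

*Autonomous unpublished manuscript*

## Abstract

A Lindblad bath at one end of a disordered chain is a common probe of the avalanche instability. For noninteracting chains, the instability threshold has been estimated by extrapolating the Lindbladian gap from sizes $L\le120$. Here we derive the asymptotics of the gap rigorously, at any bath coupling. In the Anderson chain, its exponential rate is set by the band-edge Lyapunov exponent, with an explicit correction of order $(\ln\ln L/\ln L)^2$. The threshold lies between $0.060$ and $0.068$, about one third of the extrapolated value. In the Aubry-André-Harper chain, the rate is an explicit nonconstant function of the phase at the far end. The gap is therefore not self-averaging, and edge states make it exponentially small even in the metallic phase.

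## 1 Introduction

In one dimension, an uncorrelated random potential localizes all single-particle states [2], whereas a quasiperiodic potential does so only above a critical strength [3]. With interactions, rare thermal regions may destroy localization through an avalanche [4]. This instability is often tested by attaching an infinite-temperature bath to one end of the chain and comparing the Lindbladian gap $\Delta$ with an inverse Hilbert-space dimension [5].

Berger, Nava, Bardarson and Artiaco [1] applied this test numerically to the Anderson and Aubry-André-Harper (AAH) chains and found strong finite-size effects. Fits in $1/L$ gave the thresholds $W^*\approx0.2$ and $\lambda^*\approx1.05$. They noted that the first extrapolation is unstable, and left open whether $W=0.2$ is on the localized side.

Several analytical results bear on this problem. For baths at both ends, Zhou, Wang and Chen [6] argued by first-order perturbation theory that the largest Lyapunov exponent controls the gap. Numerically, that exponent is found at the band edge [6,7]. For a chain attached to a lead, Klopp [8] rigorously obtained the leading exponential order of the resonance widths at energies inside the band of the lead. Fyodorov [9] derived the statistics of ultranarrow resonances at weak disorder, away from the band edges. Slow decay caused by a far-end edge state is known for periodic potentials [8] and for the Su-Schrieffer-Heeger chain [10].

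In this work, we determine the gap in both models of Ref. [1]. For the Anderson chain, we prove that the band edge dominates at every disorder strength, and obtain the finite-size correction with its sharp constant. This gives the threshold and the law of its drift. For the AAH chain, we find the full limiting distribution of the rate, which is not given by the bulk localization length. No simulations are used.

## 2 Models and methods

### 2.1 Disordered noninteracting chains

We consider the Hamiltonian of Ref. [1] with $J=1$,
$$\hat H=\frac12\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+\mathrm{H.c.})+\sum_{i=1}^Lh_ic_i^\dagger c_i .$$
The bath acts at $i=1$. We count sites from the far end, $n=L+1-i$, and set $V_n=2h_{L+1-n}$. Twice the single-particle Hamiltonian is then the restriction $H_L$ to $[1,L]$ of
$$(Hu)_n=u_{n+1}+u_{n-1}+V_nu_n .$$
Let $\Sigma$, $N$ and $\Lambda$ be the spectrum, integrated density of states and Lyapunov exponent of $H$ on $\mathbb Z$. The Thouless formula reads $\Lambda(E)=\int\ln|E-E'|\,dN(E')$. Brackets $\langle\cdot\rangle$ denote disorder averages.

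**The Anderson chain.** The $h_i$ are independent and uniform in $[-W,W]$. With $w=2W$ and $E_+=2+w$, we have $\Sigma=[-E_+,E_+]$. We use two standard estimates [11]. The density of $N$ is at most $1/(2w)$ (Wegner). The probability that $H_L$ has two or more eigenvalues in an interval $I$ is at most $C(L|I|)^2$ (Minami).

**The AAH chain.** Here $h_i=\lambda\cos(2\pi\beta i+\varphi)$, with $\lambda>0$ and $\varphi$ uniform. The frequency $\beta\in(0,1)$ is Diophantine, meaning $\operatorname{dist}(k\beta,\mathbb Z)\ge ck^{-\tau}$ for all $k\ge1$. This includes the golden mean. Then
$$V_n=2\lambda\cos(2\pi\beta n+\theta),\qquad\theta=-\varphi-2\pi\beta(L+1),$$
and the far-end phase $\theta$ is also uniform. We use the following facts, with $\ln_+\lambda=\max(0,\ln\lambda)$.

- $\Sigma$ is a Cantor set independent of $\theta$ [12].
- $\Lambda$ is continuous and $\Lambda\ge\ln_+\lambda$, with equality on $\Sigma$ [13]. By the Thouless formula $\Lambda$ is strictly concave in each gap, so the inequality is strict there.
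- For $E\notin\Sigma$, the transfer matrices are uniformly hyperbolic, with a stable direction continuous in $(E,\theta)$ [14].
- The $n$-step transfer matrices obey
$$\|T_n(E,\theta)\|\le C_\varepsilon e^{(\Lambda(E)+\varepsilon)n}\tag{1}$$
for all $\theta$ and all $E$ in a compact set. This is Furman's theorem [15], made uniform in $E$ by compactness and the continuity of $\Lambda$.

### 2.2 The bath and the avalanche criterion

For a fixed coupling $\gamma>0$, the Lindbladian is
$$\mathcal L\rho=-i[\hat H,\rho]+\gamma\,(c_1\rho c_1^\dagger+c_1^\dagger\rho c_1-\rho).$$
We recall its solution by third quantization [16]. Let $a_S$ be the Majorana monomials, with $a_1,a_2$ on the bath site, and let $P$ be the parity. The dissipator multiplies $P^{|S|}a_S$ by $-\gamma|S\cap\{1,2\}|$, and the commutator acts as a derivation. The eigenvalues of $\mathcal L$ are therefore the subset sums of the numbers $-iz_\alpha/2$ and their conjugates. Here $z_\alpha=x_\alpha-i\Gamma_\alpha$ are the eigenvalues of
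$$K=H_L-2i\gamma|L\rangle\langle L| .$$
All $\Gamma_\alpha$ are positive, because no eigenvector vanishes at site $L$. Hence $\Delta=\frac12\min_\alpha\Gamma_\alpha$. Restricting to even operators doubles $\Delta$ and affects none of our results.

The avalanche criterion calls the chain localized if $\kappa^L\Delta$ decays and unstable if it grows. Ref. [1] uses $\kappa=2$, and Ref. [5] uses $\kappa=4$. We thus compare $\frac12\ln\kappa$ with the rate
$$r_L=-\frac{\ln\Delta}{2L}.$$

### 2.3 Observables

Let $u(E)$ solve $Hu=Eu$ with $u_0=0$ and $u_1=1$, so that $u_{L+1}(E)=\chi(E):=\det(E-H_L)$. Define
$$F(E)=\frac{\sum_{n=1}^Lu_n^2}{u_L^2+u_{L+1}^2}.$$
Up to a bounded factor, $F$ is the Wigner time delay. Its standard expansion over poles (see, e.g., Ref. [9]) controls the gap without any assumption on level spacings.

**Lemma 1.** *For every real potential, $\ln(1/\Delta)=\ln\max_{E\in\mathbb R}F(E)+O(\ln L)$, with a constant depending only on $\gamma$.*

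*Proof.* We have $\det(E-K)=u_{L+1}+2i\gamma u_L$. Take the imaginary part of the logarithmic derivative, and use the Christoffel-Darboux identity $u_{L+1}'u_L-u_L'u_{L+1}=\sum_{n\le L}u_n^2$. This gives
$$\sum_\alpha\frac{\Gamma_\alpha}{(E-x_\alpha)^2+\Gamma_\alpha^2}=\frac{2\gamma\sum_{n\le L}u_n^2}{u_{L+1}^2+4\gamma^2u_L^2}.$$
The maximum of the left side lies between $1/\min\Gamma_\alpha$ and $L/\min\Gamma_\alpha$. The right side is comparable to $F$. ∎

We use the lemma together with three observations, valid for bounded potentials. Let $H^+$ be the restriction of $H$ to $n\ge1$.

**(F1)** If $E$ is at distance at least $\eta$ from $\sigma(H_L)$, or from $\sigma(H^+)$, then $F(E)\le\eta^{-2}$. To see this, apply $H_L-E$ or $H^+-E$ to $u\mathbf 1_{[1,L]}$. The result has squared norm at most $u_L^2+u_{L+1}^2$.

**(F2)** $F(E)$ is at most $L$ times the largest squared norm of a transfer matrix over a subinterval of $[1,L]$.

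**(F3)** Let $\psi$ be a normalized eigenvector of $H_L$ with eigenvalue $E$. The Christoffel-Darboux identity gives $\psi_1\psi_L\chi'(E)=1$, so $F(E)=\psi_L^{-2}=\psi_1^2\chi'(E)^2$. Moreover $|\psi_n|\le e^{Cn}|\psi_1|$. Therefore
$$\max_{n\le m}|\psi_n|\ge L^{-2}\quad\Longrightarrow\quad r_L\ge\frac{\ln|\chi'(E)|}{L}-C\,\frac{m+\ln L}{L}.\tag{2}$$

In particular, $-O(\ln L/L)\le r_L\le C$ in every sample.

## 3 Analytical results

### 3.1 The Anderson chain

Define
$$\Lambda_+(W)=\Lambda(E_+),\qquad M(W)=\int\frac{dN(E)}{E_+-E},\qquad\epsilon_L=\Big(\frac{2\pi\ln\ln L}{\ln L}\Big)^2 .$$

**Theorem 1.** *Let $W,\gamma>0$. For each $\delta>0$ there is $c>0$ such that, for large $L$,*
$$\mathbb P\big(|r_L-\Lambda_++M\epsilon_L|>\delta\epsilon_L\big)\le L^{-c}.$$
*Consequently,*
$$\langle\ln\Delta\rangle=-2L\big[\Lambda_+-(M+o(1))\epsilon_L\big].\tag{3}$$
*Both statements are uniform for $W$ in compact subsets of $(0,\infty)$.*

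The proof rests on two lemmas, proved in Apps. A and B. They hold with the same uniformity.

**Lemma 2.** *For every $W>0$, one has $\Lambda(E)<\Lambda_+$ whenever $|E|<E_+$. Moreover $M<\infty$, and*
$$\Lambda(\pm(E_+-s))=\Lambda_+-Ms+O\big(s^{3/2}\ln(1/s)\big)\qquad(s\downarrow0).$$

**Lemma 3.** *Fix $\delta>0$ and let $m=\lfloor L/\ln^3L\rfloor$. With probability at least $1-L^{-c}$:*

*(a) $\|H_L\|\le E_+-(1-\delta)\epsilon_L$;*

*(b) $H_L$ has a normalized eigenvector with $E\ge E_+-(1+\delta)\epsilon_L$ and $\max_{n\le m}|\psi_n|\ge L^{-2}$.*

*Proof of Theorem 1.* For an interval $I\subset[1,L]$, let $\nu_I(E)$ count the eigenvalues of the restriction $H_I$ below $E$. Cutting a bond changes this count by at most one, so $|\langle\nu_I\rangle-|I|N|\le1$. Changing one $V_n$ also changes it by at most one.

Apply McDiarmid's inequality, with a union bound over $I$ and over $L$ quantiles of $N$. Apply also Minami's estimate to intervals of length $2L^{-5}$. With probability $1-O(L^{-3})$, we obtain
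$$\sup_{I,E}\big|\nu_I(E)-|I|N(E)\big|\le3\sqrt{L\ln L},\qquad\min_{\alpha\ne\alpha'}|E_\alpha-E_{\alpha'}|\ge L^{-5},\tag{4}$$
where $E_\alpha$ are the eigenvalues of $H_L$.

For bounded $E$, the function $f(E')=\ln\max(|E-E'|,1/L)$ has total variation $O(\ln L)$ on $\Sigma$. By the Wegner bound, $\int f\,dN=\Lambda(E)+O(1/L)$. Integration by parts and (4) give
$$\operatorname{tr}f(H_I)=|I|\Lambda(E)+O(b_L),\qquad b_L=L^{1/2}\ln^{3/2}L .$$
By (4), only $O(\sqrt{L\ln L})$ eigenvalues lie within $1/L$ of $E_\alpha$. Replacing $f$ by the true logarithm costs $O(\ln L)$ for each of them. Hence
$$\ln|\det(E-H_I)|\le|I|\Lambda(E)+O(b_L),\qquad\ln|\chi'(E_\alpha)|\ge L\Lambda(E_\alpha)-O(b_L).\tag{5}$$

For the upper bound on $r_L$, (F1) lets us discard energies farther than $1/L$ from $\sigma(H_L)$. For the remaining energies, Lemmas 2 and 3(a) give $\Lambda(E)\le\Lambda_+-(1-2\delta)M\epsilon_L$. The entries of transfer matrices are, up to sign, determinants $\det(E-H_I)$. So (F2), (5) and Lemma 1 give
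$$r_L\le\Lambda_+-(1-3\delta)M\epsilon_L .$$

For the lower bound, insert the eigenvector of Lemma 3(b) in (2), and use (5) and Lemma 2. Since $m/L$ and $b_L/L$ are $o(\epsilon_L)$,
$$r_L\ge\Lambda_+-(1+3\delta)M\epsilon_L .$$
Eq. (3) follows because $r_L$ is bounded and $L^{-c}=o(\epsilon_L)$. ∎

We now turn to the threshold. Let $W^*(L)$ be any crossing point of the curves $\langle\ln(\kappa^L\Delta)\rangle$ for sizes $L$ and $2L$, within a fixed compact interval of $(0,\infty)$ around the limiting threshold. Let $L^*(W)$ be the largest size at which $\langle\ln(\kappa^L\Delta)\rangle\ge0$.

**Corollary 1.** *For $\kappa>1$, the threshold is the unique solution $W^*_\kappa$ of $2\Lambda_+(W)=\ln\kappa$. It does not depend on $\gamma$, and*
$$0.060<W_2^*<0.068,\qquad0.25\le W_4^*<0.31 .$$
*With $c_\kappa=M(W_\kappa^*)/\Lambda_+'(W_\kappa^*)\in(0,\infty)$,*
$$W^*(L)-W_\kappa^*\sim c_\kappa\Big(\frac{2\pi\ln\ln L}{\ln L}\Big)^2,\qquad\ln L^*(W_\kappa^*+d)\sim\pi\sqrt{\frac{c_\kappa}{d}}\,\ln\frac1d\quad(d\downarrow0).\tag{6}$$

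*Proof.* Write $E_+-H=D+q$. Here $D\ge0$ is minus the lattice Laplacian, and $q_n=W\xi_n$ with $\xi_n$ uniform in $[0,4]$. Then
$$\Lambda_+=\lim_{L\to\infty}L^{-1}\langle\ln\det(D+q)_{[1,L]}\rangle .$$
The diagonal entries of the finite-volume inverse increase to those of $G=(D+q)^{-1}$, and $\langle G_{00}\rangle=M<\infty$. Differentiating therefore gives $\Lambda_+'=\langle\xi_0G_{00}\rangle>0$. Both $M$ and $\Lambda_+'$ are continuous, because $G_{00}$ decreases with $W$ while $WG_{00}$ increases.

To bound $\Lambda_+$, define $x>1$ by $x+1/x=E_+$, so that $W=(x-1)^2/(2x)$. At $E=E_+$, the sequence $u_n$ is increasing. The quantity $A_n=u_{n+1}-u_n/x$ is comparable to $u_{n+1}$ and satisfies
$$A_n=xA_{n-1}(1-V_n\zeta_n),\qquad\zeta_n=\frac{u_n}{xu_n-u_{n-1}}\in\Big(0,\frac1{x-1}\Big].$$
Now $\zeta_n$ is independent of $V_n$, and $w\zeta_n\le b:=1-1/x$. Averaging the series of $\ln(1-V_n\zeta_n)$ over $V_n$ gives
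$$\ln x-\frac{b^2}{6(1-b^2)}\le\Lambda_+\le\ln x .\tag{7}$$
Thus $\Lambda_+$ increases from $0$ to $\infty$. The upper bound in (7), at $x=\sqrt\kappa$, gives the lower bounds on $W_\kappa^*$. The lower bound in (7) exceeds $0.347>\frac12\ln2$ at $x=1.44$, where $W<0.068$. It exceeds $0.698>\ln2$ at $x=2.15$, where $W<0.31$.

Finally, a crossing solves $2\langle r_{2L}\rangle-\langle r_L\rangle=\frac12\ln\kappa$. By (3), the left side is $\Lambda_+-(M+o(1))\epsilon_L$. This gives the existence of crossings for large $L$, and the first relation in (6). Likewise (3) gives $c_\kappa\epsilon_{L^*}\sim d$, which inverts to the second relation. ∎

In particular, $W=0.2$ is on the localized side for $\kappa=2$. The drift in (6) is slower than every power of $1/L$, so a polynomial fit in $1/L$ has the wrong asymptotic form.

### 3.2 The Aubry-André-Harper chain

The half-line operator $H_\theta^+$ has essential spectrum $\Sigma$, and may also have eigenvalues in the gaps of $\Sigma$. These are edge states at the end opposite to the bath. Define
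$$R(\theta)=\max_{E\in\sigma(H_\theta^+)}\Lambda(E),\qquad\Lambda_{\max}=\max_{E\in[\min\Sigma,\,\max\Sigma]}\Lambda(E).$$
The function $R$ is continuous, because $H_\theta^+$ is norm continuous in $\theta$.

**Theorem 2.** *Let $\lambda,\gamma>0$ and let $\beta$ be Diophantine.*

*(i) $r_L(\theta)\to R(\theta)$ in $L^p(d\theta)$ for every $p<\infty$. For $\lambda\le1$ the convergence is uniform.*

*(ii) The range of $R$ is $[\ln_+\lambda,\Lambda_{\max}]$, and $\Lambda_{\max}>\ln_+\lambda$. The minimum is attained at $\theta=0,\pi$.*

*(iii) If $\lambda<1$, then $R(\theta)>0$ for every $\theta\ne0,\pi$.*

*(iv) As $\lambda\to0$, uniformly in $\theta$,*
$$R(\theta)=\frac{\lambda|\sin\theta|}{2\sin\pi\beta}+o(\lambda).$$

*Proof of (i).* Fix $\varepsilon>0$. Choose $\eta$ so that $\Lambda\le R(\theta)+\varepsilon$ within distance $\eta$ of $\sigma(H_\theta^+)$, for all $\theta$. Use (F2) and (1) at those energies, and (F1) elsewhere. Then $r_L\le R+3\varepsilon$ for large $L$, uniformly in $\theta$.

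For the lower bound, suppose first that $R(\theta)\ge\ln_+\lambda+\varepsilon$. The maximizing energy is then an eigenvalue lying in a fixed compact set disjoint from $\Sigma$, and $u(E)$ follows the stable direction. Its logarithmic contraction is a Birkhoff sum of a continuous function with mean $-\Lambda(E)$. By unique ergodicity,
$$u_L^2+u_{L+1}^2\le Ce^{-2(\Lambda(E)-\varepsilon)L}$$
uniformly. Since $u_1=1$, Lemma 1 gives $r_L\ge R-2\varepsilon$ for large $L$.

For the remaining phases, it suffices to show that $r_L\ge\ln_+\lambda-C\varepsilon$ with probability tending to one. For $\lambda\le1$ this holds in every sample, so let $\lambda>1$. Set
$$X_\alpha=L^{-1}\ln|\chi'(E_\alpha)|-\ln\lambda .$$
We show that almost all $X_\alpha$ are small.

First we bound them from above. Each eigenvector has a component of modulus at least $L^{-1/2}$. Propagating from that site to both ends with (1) gives
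$$|\chi'(E_\alpha)|=|\psi_1\psi_L|^{-1}\le C_\varepsilon Le^{(\Lambda(E_\alpha)+\varepsilon)L}.$$
Only finitely many gaps contain energies with $\Lambda\ge\ln\lambda+\varepsilon$. Each holds at most four eigenvalues of $H_L$, since cutting two bonds is a perturbation of rank four. As $\varepsilon$ is arbitrary, $L^{-1}\sum_\alpha(X_\alpha)_+\to0$ uniformly in $\theta$.

Next we bound their sum from below, by applying Herman's subharmonicity argument [17] to the discriminant. With $z=e^{i\theta}$, the matrix $zH_L$ is a polynomial in $z$. At $z=0$ it equals $\lambda\operatorname{diag}(e^{-2\pi i\beta n})$. The discriminant of its characteristic polynomial is also a polynomial in $z$, with modulus $\prod_\alpha|\chi'(E_\alpha)|$ on $|z|=1$. Jensen's formula yields
$$\Big\langle\sum_\alpha\ln|\chi'(E_\alpha)|\Big\rangle\ge L(L-1)\ln\lambda+2\sum_{k=1}^{L-1}\sum_{j=1}^k\ln|2\sin\pi j\beta| .$$
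The inner sum is $o(k)$. Indeed, $\ln|2\sin\pi x|$ has mean zero, and the points $j\beta$, $j\le k$, have polynomially small discrepancy and stay $ck^{-\tau}$ away from the integers. Koksma's inequality then applies to the truncated logarithm, whose variation is $O(\ln k)$.

The two bounds imply $\langle L^{-1}\sum_\alpha|X_\alpha|\rangle\to0$. Let $m=\lfloor\varepsilon L\rfloor$. With probability tending to one, at most $m/2$ eigenvectors have $X_\alpha<-\varepsilon$. The total weight of all eigenvectors on $[1,m]$ is $m$. So some eigenvector with $X_\alpha\ge-\varepsilon$ has weight at least $m/(2L)$ there. Eq. (2) now gives $r_L\ge\ln\lambda-C\varepsilon$. Convergence in $L^p$ follows because $r_L$ is bounded.

*Proof of (ii).* We have $\Sigma\subset\sigma(H_\theta^+)\subset[\min\Sigma,\max\Sigma]$, so $\ln_+\lambda\le R\le\Lambda_{\max}$. Since $\Sigma$ has gaps, $\Lambda_{\max}>\ln_+\lambda$.

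At $\theta=0,\pi$ the potential is even. A half-line eigenvector then extends to an odd eigenvector on $\mathbb Z$, so $\sigma(H_\theta^+)=\Sigma$ and $R=\ln_+\lambda$.

Every energy $E$ in a gap is an eigenvalue of some $H_\theta^+$. Otherwise the solution $v$ decaying at $+\infty$ would have $v_0\ne0$ for every $\theta$, and by shifting also $v_1\ne0$. By continuity, $v_1/v_0$ would have a fixed sign. There would thus be a positive or an alternating solution on $\mathbb Z$. This forces $E\ge\max\Sigma$ or $E\le\min\Sigma$, a contradiction. Hence $R$ attains $\Lambda_{\max}$, and by continuity all intermediate values.

*Proof of (iii).* Let $\mu_\pm$ be the spectral measures of the restrictions of $H$ to $\pm n\ge1$, at the sites $\pm1$. Let $m_\pm(z)=\int(x-z)^{-1}d\mu_\pm(x)$. We use three known results.

- Since $\Lambda=0$ on $\Sigma$, Kotani theory shows that $H$ is reflectionless on $\Sigma$ for almost every $\theta$. The reflectionless class is closed, so this holds for every $\theta$ [18]. It means that $m_+=-\overline{(E-V_0+m_-)}$ at $E+i0$, for almost every $E\in\Sigma$.
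- For Diophantine $\beta$ and $\lambda\ne1$, the set $\Sigma$ is homogeneous [19]. That is, $|\Sigma\cap(E-t,E+t)|\ge ct$ for $E\in\Sigma$ and small $t$.
- If the real part of a Herglotz function vanishes almost everywhere on a homogeneous set, then its measure has no singular part on that set [20].

Apply the last result to $z-V_0+m_++m_-$. Both $\mu_\pm$ are then absolutely continuous on $\Sigma$. Their densities agree there, because $\operatorname{Im}m_+=\operatorname{Im}m_-$.

Suppose $R(\theta)=0$. Then $\mu_+$ is carried by $\Sigma$. Since both are probability measures, $\mu_+=\mu_-$. Equality of first moments gives $V_1=V_{-1}$, that is, $\sin\theta\,\sin2\pi\beta=0$. Hence $\theta=0$ or $\pi$.

Part (iv) is proved in App. C. ∎

**Corollary 2.** *Let $\bar R(\lambda)$ and $\sigma_R(\lambda)$ be the mean and standard deviation of $R$, and let $\kappa>1$.*

*(a) For every $\lambda>0$, one has $\langle\ln\Delta\rangle\sim-2\bar RL$ with $\bar R>\ln_+\lambda$. The standard deviation of $\ln\Delta$ is asymptotic to $2\sigma_RL$, with $\sigma_R>0$.*

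*(b) The probability that $\kappa^L\Delta>1$ tends to zero if $\lambda>\sqrt\kappa$, and stays bounded away from zero as $L\to\infty$ if $\lambda<\sqrt\kappa$.*

*(c) The disorder-averaged threshold is given by $2\bar R(\lambda)=\ln\kappa$. This equation has a solution, and every solution is strictly smaller than $\sqrt\kappa$.*

*Proof.* Parts (a) and (b) follow from (i), (ii) and the continuity of $R$. For (c), note that $\Lambda$ is jointly continuous in $(E,\lambda)$. Off the spectrum, this follows from the Thouless formula. On the spectrum, it follows from upper semicontinuity and the lower bound $\ln_+\lambda$. So $\bar R$ is continuous. It tends to zero with $\lambda$ by (iv), and exceeds $\ln_+\lambda$. ∎

The bulk localization length alone would give the threshold $\sqrt2$ for $\kappa=2$. This is the exact value at which unstable samples disappear, but edge states push the averaged threshold below it.

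At weak potential, $\bar R\sim\lambda/(\pi\sin\pi\beta)$. For the golden mean, this leading term reaches $\frac12\ln2$ at $\lambda\approx1.01$. That extrapolation is uncontrolled. It does suggest that the closeness of the value $1.05$ in Ref. [1] to the localization transition is accidental.

With a single bath, the power law usually expected in the metallic phase [1] fails for all but two far-end phases. This does not conflict with the $L^{-3}$ law found with two baths [6], where both edges are damped.

## 4 Conclusions

We obtained the asymptotic Lindbladian gap of the Anderson and AAH chains with a bath at one end. In both models it is controlled by exceptional states. In the Anderson chain these are Lifshitz states, which approach the band edge logarithmically slowly. In the AAH chain they are edge states, which make the rate depend on the sample.

Some questions remain open. We have not proved that the solution in Corollary 2(c) is unique. The drift law (6) concerns sizes $L$ and $2L$, rather than sizes with a fixed difference. It is asymptotic, and is not a fit formula for $L\le120$. Our theorems do not cover interacting chains. They do show that, even without interactions, the avalanche threshold can approach its limit more slowly than any power of $1/L$.

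## A The Lyapunov exponent near and away from the band edge

We prove Lemma 2. Write $y=E_+-E'$, and view $dN$ as a measure in $y$. It is the density of states of $D+q$, with $q_n$ uniform in $[0,2w]$. Set
$$\Phi(s)=\Lambda(E_+-s)-\Lambda_+=\int\ln|1-s/y|\,dN,\qquad Z(t)=\int e^{-ty}\,dN .$$
The Feynman-Kac formula and Jensen's inequality give
$$p_te^{-wt}\le Z(t)\le p_t\langle e^{-tq_0}\rangle\le\frac{p_t}{2wt},\qquad p_t=\frac1\pi\int_0^\pi e^{-2t(1-\cos k)}dk .\tag{8}$$
The function $p_t$ is decreasing, and $\int_0^\infty p_te^{-wt}dt=(w^2+4w)^{-1/2}$. Using $\arcsin z\le z+(\frac\pi2-1)z^3$ on $[0,1]$, the free counting function obeys $\frac2\pi\arcsin\frac{\sqrt y}2\le\frac{\sqrt y}\pi(1+\frac y7)$. A Laplace transform gives
$$p_t\le\frac1{2\sqrt{\pi t}}\Big(1+\frac3{14t}\Big).\tag{9}$$

**Expansion at the edge.** By (8) and (9), the mass of $\{y\le s\}$ is at most $eZ(1/s)=O(s^{3/2})$. In particular $M<\infty$. Consider
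$$\Phi(s)+Ms=\int\big(\ln|1-s/y|+s/y\big)\,dN .$$
On $y>2s$ the integrand is $O(s^2/y^2)$, which contributes $O(s^{3/2})$. On $y\le2s$ the term $s/y$ also contributes $O(s^{3/2})$. The logarithm contributes $O(s^{3/2}\ln(1/s))$ there: use the Wegner bound within $s^{3/2}$ of $y=0$ and $y=s$, and the mass bound elsewhere.

**Strict maximum.** Since $\Lambda$ is even, it remains to prove $\Phi(s)<0$ for $0<s\le E_+$. Uniformity on compact sets then follows from the joint continuity of $\Lambda$ in $(E,W)$, a consequence of the Thouless and Wegner formulas. There are three cases.

*Case 1: $s\le\frac12\min(w,5)$.* For $x>0$,
$$\ln|1-x|\le|1-x|-1\le-x+2xe^{-1/x}.$$
Take $x=s/y$ and use (8), (9), the monotonicity of $p_t$, and $w/s\ge2$:
$$\frac{\Phi(s)}s\le-\int_0^{1/s}Z\,dt+\int_{1/s}^\infty Z\,dt\le-\frac{1-e^{-2}}{\sqrt{w(w+4)}}+\frac{\sqrt s\,(1+s/14)}{2\sqrt\pi\,w}.$$
Here $s\le5/2$ and $s(w+4)/w\le9/2$. After multiplication by $\sqrt{w(w+4)}$, the right side is less than $-0.86+0.71<0$.

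*Case 2: $w\le5$ and $s\ge w/2$.* Now $E=E_+-s$ lies in $[0,2+w/2]$. The determinant of $D+q$ on an interval is a polynomial in the $q_n$ with nonnegative coefficients. Its logarithm is therefore convex in the variables $\ln q_n$. Since $\langle\ln q_n\rangle=\ln(2w/e)$, Jensen's inequality gives
$$\Lambda_+\ge g_0,\qquad\cosh g_0=1+w/e .$$
For $g>0$, put $\mu=e^{2g}$ and
$$Q_n=u_n^2-\frac{2E}{\mu+1}u_nu_{n-1}+\mu^{-1}u_{n-1}^2 .$$
Direct substitution shows that $Q_n$ is positive definite and $\langle Q_{n+1}\rangle\le\mu\langle Q_n\rangle$, provided
$$E^2<4\cosh^2g-\tfrac13w^2\coth g .\tag{10}$$
This holds for any initial data, so (10) implies $\Lambda(E)\le g$.

At $g=g_0$ we have $\coth g_0\le1+e/(4w)$. The right side of (10) is then at least $4+2.7w+0.2w^2$, which exceeds $(2+w/2)^2$ for $w\le5$. So (10) also holds for some $g<g_0$, and $\Lambda(E)<\Lambda_+$.

*Case 3: $w\ge5$ and $s\ge5/2$.* Let $B=2E_+\ge14$. By the Wegner bound, $2w\,dN=(1-\varrho(y))\,dy$ on $[0,B]$, with $0\le\varrho\le1$ and $\int\varrho=B-2w=4$. Put
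$$h(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b .$$
We have $\int_0^B\ln|1-s/y|\,dy=-h(s,B-s)$. Also $-\ln|1-s/y|\le\ln(1+s/|y-s|)$. The integral of the latter against $\varrho$ is largest when $\varrho=\mathbf 1_{[s-2,s+2]}$, where it equals $2h(s,2)$. Thus
$$2w\,\Phi(s)\le-\Psi(s),\qquad\Psi(s)=h(s,B-s)-2h(s,2).$$
The derivative $\Psi'(s)=\ln[s(B-s)/(s+2)^2]$ is positive at $s=2$ and changes sign at most once afterwards. So the minimum of $\Psi$ on $[2,B/2]$ is at an endpoint. Both $\Psi(2)$ and $\Psi(B/2)=B\ln2-2h(B/2,2)$ increase with $B$. At $B=14$ they exceed $0.19$ and $0.16$, respectively. ∎

## B Lifshitz states

We prove Lemma 3. The logarithmic correction to the Lifshitz tail behind the scale $\epsilon_L$ is known [21]. We give a direct proof of the finite-volume statement needed here.

Let $\ell=\ln L/(2\ln\ln L)$, so that $\epsilon_L=\pi^2/\ell^2$ and $\ell^{2\ell}=L^{1+o(1)}$. It suffices to prove the lemma for small $\delta$, with $O(\delta)$ in place of $\delta$.

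**Part (b).** A given block of $\lfloor(1-\delta)\ell\rfloor$ sites has all $q_n\le\delta/\ell^2$ with probability $L^{-1+\delta+o(1)}$. The interval $[1,m]$ contains $L^{1-o(1)}$ disjoint blocks. One of them therefore has this property, except with probability $\exp(-L^{\delta/2})$.

The normalized lowest sine mode $\phi$ on that block has $\bar y=(\phi,(D+q)\phi)\le(1+O(\delta))\epsilon_L$. By Markov's inequality, $\phi$ has spectral weight at least $\delta/2$ on $\{y\le(1+\delta)\bar y\}$. Some eigenvector in this range thus has $|(\psi,\phi)|^2\ge\delta/(2L)$. It satisfies $\max_{n\le m}|\psi_n|\ge L^{-2}$ for large $L$.

**Part (a).** By symmetry we treat only the upper edge. Call a site *low* if $q_n<\ell^{-2+\delta}$, and *high* otherwise. Set $k=\lceil(1+\delta)\ell\rceil$. The probability that some window of $\lfloor\ell/\delta\rfloor$ sites contains at least $k$ low sites is at most
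$$L\,2^{\ell/\delta}\big(\ell^{-2+\delta}/2w\big)^k=L^{-\delta(1-\delta)/2+o(1)} .$$
Assume that this does not occur. Let $y_0$ be the lowest eigenvalue of $D+q$ on $[1,L]$. We may assume $y_0\le\epsilon_L$.

Apply the IMS localization formula with a smooth partition of unity at scale $\ell/\delta$. It gives a normalized $f\ge0$, supported in one window, with
$$\|\nabla f\|^2+\sum_nq_nf_n^2\le y_0+C\delta^2\ell^{-2}.$$
In particular $\sum_{\rm high}f_n^2\le C\ell^{-\delta}$.

Let $j=\lceil\delta\ell\rceil$, and let $t$ be the $(k+j)$-th largest value of $f$. If $t>0$, at least $j$ high sites have $f_n\ge t$. So $jt^2\le C\ell^{-\delta}$, and
$$\|\min(f,t)\|^2\le kt^2+C\ell^{-\delta}=o(1).$$
Hence $(f-t)_+$ has norm $1-o(1)$ and is supported on fewer than $k+j$ sites. The Dirichlet eigenvalue bound on each component of its support gives
$$\|\nabla f\|^2\ge\|\nabla(f-t)_+\|^2\ge(1-o(1))\Big(2-2\cos\frac\pi{k+j}\Big).$$
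Therefore $y_0\ge(1-O(\delta))\epsilon_L$. ∎

## C Weak quasiperiodic potential

We prove Theorem 2(iv) by standard averaging. Put $\omega=2\pi\beta$ and $v=2\sin\pi\beta$. We use the following elementary bound. If a product of matrices has factors $B+O(\eta)$, with $B$ constant and in a compact subset of $SL_2$, its Lyapunov exponent is at most $\ln\operatorname{spr}B+C\sqrt\eta$. Here $\operatorname{spr}$ is the spectral radius. To see this, triangularize $B$ and rescale its off-diagonal entry by $\sqrt\eta$.

**Near $E=\pm2$.** The transfer matrix is $A_0e^{\lambda S(x)}$, with $x=\omega n+\theta$. Here $A_0$ is the free transfer matrix and $S$ contains only the harmonics $e^{\pm ix}$. The operators $e^{ij\omega}\mathrm{Ad}_{A_0^{-1}}-1$, for $j=\pm1,\pm2$, are invertible in a fixed neighborhood of $E=\pm2$, since $\mathrm{Ad}_{A_0}$ is unipotent at those two energies.

Two conjugations of the form $1+O(\lambda)$ therefore remove the nonzero harmonics at orders $\lambda$ and $\lambda^2$. They leave $B+O(\lambda^3)$, with $B=A_0+O(\lambda^2)$ constant in $SL_2(\mathbb R)$. There are two possibilities.

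- If $\ln\operatorname{spr}B\le\lambda^{5/4}$, then $\Lambda=O(\lambda^{5/4})$.
- Otherwise the eigenvectors of $B$ make an angle at least $c\lambda^{5/4}$. In their basis the error is $O(\lambda^{7/4})$, much smaller than the hyperbolicity of $B$. Invariant cones then give uniform hyperbolicity, with stable direction close to $(1,\pm1)$. The boundary vector $(u_1,u_0)=(1,0)$ is not stable, so $E\notin\sigma(H_\theta^+)$.

These energies thus contribute $o(\lambda)$ to $R$.

**Away from $E=\pm2$.** For small $\lambda$, the rest of the spectrum has $E=2\cos k$, with $k$ in a compact subset of $(0,\pi)$. The variable $Y_n=e^{ik}u_n-u_{n-1}$ obeys
$$Y_{n+1}=e^{ik}\Big(Y_n-\frac{V_n}{\sin k}\operatorname{Im}Y_n\Big),\qquad Y_1=e^{ik}.\tag{11}$$
Let $d$ be the distance of $k$ from $\{\pi\beta,\pi-\pi\beta\}$, and let $A$ be a large constant.

Suppose $d\ge A\lambda$. In the frame rotating as $e^{ikn}$, Eq. (11) reads $y_{n+1}=(1+\lambda P_n)y_n$. The real-linear maps $P_n$ have frequencies $\pm\omega$ and $\pm\omega-2k$, so their partial sums are $O(1/d)$. Conjugating by $1+\lambda\sum_{j<n}P_j$ leaves $1+O(\lambda^2/d)$. Hence $\Lambda\le C\lambda/A$.

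Now let $k=\pi\beta+\lambda t$ with $|t|\le A$, and put $Y_n=e^{i\omega n/2}y_n$. The oscillating terms have frequencies $\pm\omega$ and $-2\omega$. Removing them in the same way leaves $1+\lambda X+O(\lambda^2)$, where
$$Xy=ity-\frac iv\,e^{i\theta}\bar y,\qquad X^2=v^{-2}-t^2 .$$
With $\mu(t)=\sqrt{(v^{-2}-t^2)_+}$, triangularizing $X$ as above gives $\Lambda\le\lambda\mu+o(\lambda)$.

Where $\mu\ge\delta$ for a fixed $\delta>0$, invariant cones give uniform hyperbolicity and $\Lambda=\lambda\mu+o(\lambda)$. The stable direction is continuous in $t$, and is $o(1)$-close to the stable direction of $X$, namely
$$y=e^{i\alpha/2},\qquad\alpha=\theta+\arccos(vt).$$
The boundary condition is $y_1=1+O(\lambda)$. So an eigenvalue with $\mu\ge\delta$ must have $\alpha=o(1)$ modulo $2\pi$, which gives $\mu=|\sin\theta|/v+o(1)$. Conversely, if $\sin\theta\le-2v\delta$, the intermediate value theorem in $t$ produces such an eigenvalue.

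The symmetry $(E,\theta)\mapsto(-E,\theta+\pi)$ handles the second resonance, and with it the case $\sin\theta>0$. Letting $\lambda\to0$, and then $A\to\infty$ and $\delta\to0$, gives $R(\theta)/\lambda\to|\sin\theta|/v$ uniformly. ∎
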